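\documentclass{amsart}
\usepackage{amsmath,amssymb,latexsym}

\def\natnum{{\mathbb N}}
\def\field{{\mathbb K}}
\def\Tor{{\rm Tor}}
\def\reg{{\rm reg}}
\def\st{{\rm st}}
\def\lk{{\rm lk}}
\def\first{{\rm first}}
\def\fra{{\mathfrak a}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title[Gr\"obner Basis Bounds and Shellability]{Gr\"obner basis degree bounds
and shellability of monoid posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hersh and Welker bounded the connectivity of the intervals in an affine semigroup
$\Lambda$ in terms of the degree $d$ of a Gr\"obner basis of its toric ideal.
We strengthen their theorem and determine its limits.

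\noindent $\triangleright$ The skeleton of an interval that corresponds to their
bound is shellable. In particular, a quadratic Gr\"obner basis makes every
interval shellable. If $\Lambda$ is graded, then the intervals of its $c$-th
Veronese are shellable for all $c\ge d-1$. Both numerical bounds are sharp.

\noindent $\triangleright$ The Gr\"obner basis cannot be traded for the vanishing
of $\Tor$-groups that it implies. For every pure simplicial complex $K$ of positive
dimension there is a normal graded $\Lambda$ such that $k[\Lambda]$ is Koszul
exactly when $K$ is Cohen--Macaulay over $k$. Thus Koszulness of normal toric rings
depends on the characteristic. Moreover, Koszulness over all fields does not
imply shellability.
\end{abstract}

\maketitle

\section{Introduction.}

Fix an affine semigroup $\Lambda\subseteq\natnum^e$ with minimal generators
$\alpha_1,\dots,\alpha_n$. Over a field $k$, these generators give a presentation
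$k[\Lambda]=k[z_1,\dots,z_n]/I_\Lambda$ of the semigroup ring by the toric ideal
$I_\Lambda$. Write $\mu\le\lambda$ when $\lambda-\mu\in\Lambda$, and let
$\Delta(0,\lambda)$ be the order complex of the open interval $(0,\lambda)$.
Every interval of $\Lambda$ is a translate of one that starts at $0$.
Let $\deg\lambda$ be the least number of generators with sum $\lambda$.
We call $\Lambda$ {\it graded} if some linear functional takes the value $1$ on all
the $\alpha_i$. In that case $\deg$ is the rank function of $\Lambda$.

By work of Laudal and Sletsj\o e \cite{LS}, the homology of $\Delta(0,\lambda)$
computes $\Tor^{k[\Lambda]}_\bullet(k,k)_\lambda$. Hersh and Welker
\cite[Theorem 1.1]{HW} used discrete Morse theory to prove that a Gr\"obner basis
of degree $d$ for $I_\Lambda$ forces
\begin{equation}\label{hw-bound}
\tilde H_i(\Delta(0,\lambda);\field)=0\quad\mbox{for }
i<-1+\frac{\deg\lambda-1}{d-1}
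\end{equation}
over every field $\field$. They also gave a cellular resolution that exhibits this
vanishing, and for $d=2$ they showed that the intervals are homotopically
Cohen--Macaulay. The corresponding bound on $\Tor$ for standard graded algebras is
due to Eisenbud, Reeves and Totaro \cite{ERT}. Morse-theoretic resolutions for
general algebras were later constructed in \cite{JW,Sk}.

Shellability is a stronger property, and it has been obtained under more special
hypotheses. Peeva, Reiner and Sturmfels \cite{PRS} proved it when the initial ideal
is supported by a poset. Aramova, Herzog and Hibi \cite{AHH} proved it for
extendable sequentially Koszul semigroup rings, and Tancer \cite{Ta} for the
higher pinched Veronese posets. To our knowledge it was not known whether an
arbitrary quadratic Gr\"obner basis suffices.

In Sections \ref{monomial-section} and \ref{shell-section} we show that it does,
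and we prove a version for every degree and every rank selection.
Call a set of integers {\it $(d-1)$-separated} if any two of its elements differ by
at least $d-1$. Let $s_d(T)$ be the largest size of a $(d-1)$-separated subset of a
finite set $T$. For graded $\Lambda$, let $\Delta(0,\lambda)_T$ be the subcomplex
induced on the elements whose degree lies in $T$.

\begin{thm}\label{main}
Let $d\ge2$. Suppose that, for some field and some term order, $I_\Lambda$ has a
Gr\"obner basis of degree at most $d$. Let $0\neq\lambda\in\Lambda$ and put
$s=\left\lceil\frac{\deg\lambda-1}{d-1}\right\rceil$.
\begin{itemize}
\item[(i)] The $(s-1)$-skeleton of $\Delta(0,\lambda)$ is pure of dimension $s-1$
and shellable.
\item[(ii)] If $d=2$, then $\Delta(0,\lambda)$ is shellable, whether or not it is
pure.
\item[(iii)] If $\Lambda$ is graded and $T\subseteq\{1,\dots,\deg\lambda-1\}$, then
the $(s_d(T)-1)$-skeleton of $\Delta(0,\lambda)_T$ is pure of dimension $s_d(T)-1$
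and shellable. In particular, $\Delta(0,\lambda)_T$ is shellable when $T$ is
$(d-1)$-separated.
\end{itemize}
\end{thm}

Part (i) implies (\ref{hw-bound}), and its proof also yields a cellular resolution
as in \cite{HW}; see Corollary \ref{resolution}. Part (iii) shows that all intervals
of the Veronese semigroup
$\Lambda^{(c)}=\{\lambda\in\Lambda : c\mid\deg\lambda\}$ are shellable for
$c\ge d-1$. Koszulness of $k[\Lambda^{(c)}]$ in this range follows from
\cite{Ba,ERT}, and \cite[Question 9.6]{HW} asks for a combinatorial proof of it
when $c=d-1$.

An example in \cite[Section 9]{HW} shows that (\ref{hw-bound}) is sharp when
$\deg\lambda=d$. Section \ref{sharp-section} treats all degrees, as well as the
Veronese threshold.

\begin{thm}\label{sharp}
Let $d\ge2$. In each of the following, $\Lambda$ is graded and $I_\Lambda$ has a
Gr\"obner basis of degree at most $d$.
\begin{itemize}
\item[(i)] For every $\ell\ge2$ there are $\Lambda$ and $\lambda\in\Lambda$ of degree
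$\ell$ such that $\tilde H_{s-1}(\Delta(0,\lambda);\field)\ne0$ for all fields
$\field$, where $s=\lceil\frac{\ell-1}{d-1}\rceil$.
\item[(ii)] For every $c$ with $1\le c<d-1$ there is $\Lambda$ such that
$\field[\Lambda^{(c)}]$ is not Koszul for any field $\field$.
\end{itemize}
\end{thm}

It remains to examine the hypothesis. The strongest statement one could hope for is
that Theorem \ref{main} follows from the vanishing (\ref{hw-bound}) over a single
field, with no Gr\"obner basis. For graded $\Lambda$ and $d=2$, this would say that
Koszulness is equivalent to shellability, and hence is independent of the field.
Section \ref{koszul-section} disproves this, even for normal semigroups.

\begin{thm}\label{universal}
For every finite pure simplicial complex $K$ of positive dimension there is a normal
graded affine semigroup $\Lambda$ with the following properties.
\begin{itemize}
\item[(i)] For every field $k$, the ring $k[\Lambda]$ is Koszul if and only if $K$ is
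Cohen--Macaulay over $k$.
\item[(ii)] For some $\lambda\in\Lambda$, the complex $\Delta(0,\lambda)$ has the
same dimension as $K$ and has a retract homeomorphic to $K$.
\end{itemize}
\end{thm}

\begin{cor}\label{char}
There are normal graded affine semigroups of each of the following kinds.
\begin{itemize}
\item[(i)] Given $d\ge2$ and a finite nonempty set $\Pi$ of primes, the ring
$k[\Lambda]$ is Koszul when ${\rm char}\,k\notin\Pi$, while (\ref{hw-bound}) fails
over $k$ when ${\rm char}\,k\in\Pi$.
\item[(ii)] The ring $k[\Lambda]$ is Koszul over every field, but some
$3$-dimensional complex $\Delta(0,\lambda)$ is not simply connected, and so is not
shellable.
\end{itemize}
\end{cor}

The closest earlier result that we know is due to D'Al\`i and Venturello \cite{DV}.
They attach to a pure flag complex a Gorenstein algebra that is Koszul exactly when
the complex is Cohen--Macaulay, and they prescribe the bad characteristics by means
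of lens spaces. Their algebras are idealizations, so they are not reduced and are not
affine semigroup rings.

Section \ref{questions} records what we have not settled.

\section{Background}

\subsection{Posets and Order Complexes}

Simplicial complexes are finite and contain the empty face. We write
$[m]=\{1,\dots,m\}$. The $(s-1)$-skeleton of a complex consists of its faces with at
most $s$ elements. A {\it shelling} is an ordering $F_1,\dots,F_m$ of the facets such
that, for $j>1$, the faces of $F_j$ lying in earlier facets form a pure complex of
dimension $\dim F_j-1$. Purity of the whole complex is not required \cite{BjWa2}.

We use three standard facts, for which see \cite{Bj}. A pure shellable complex of
dimension $r$ is $(r-1)$-connected. Skeleta of simplices are shellable. Rank
selections of finite products of chains, and in particular of Boolean lattices, are
shellable.

For $\lambda\ne0$, the formula of \cite{LS} (see also \cite{PRS}) is
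\begin{equation}\label{ls}
\Tor_i^{k[\Lambda]}(k,k)_\lambda\cong\tilde H_{i-2}(\Delta(0,\lambda);k).
\end{equation}
So for graded $\Lambda$, the ring $k[\Lambda]$ is Koszul if and only if each
$\Delta(0,\lambda)$ has reduced homology over $k$ only in its top dimension.

\subsection{Interval Decompositions}

\begin{defn}
Let $\mathcal A$ be a finite family of finite sets. An {\it ordered decomposition}
of $\mathcal A$ is a partition into parts $\mathcal A_1,\dots,\mathcal A_m$ such that
$\sigma\in\mathcal A_i$, $\tau\in\mathcal A_j$ and $\sigma\subseteq\tau$ imply
$i\le j$. It is an {\it interval decomposition} if each part is a Boolean interval
$[R_i,F_i]=\{\sigma : R_i\subseteq\sigma\subseteq F_i\}$. The sets $F_i$ are then its
{\it tops}.
\end{defn}

If each part of an ordered decomposition is replaced by an ordered decomposition of
that part, the result is again an ordered decomposition. We call this
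{\it refinement}.

\begin{lem}\label{interval}
Let $[R_1,F_1],\dots,[R_m,F_m]$ be an interval decomposition of a simplicial complex
$\Delta$.
\begin{itemize}
\item[(a)] If all tops are facets, then $F_1,\dots,F_m$ is a shelling.
\item[(b)] If all tops have at least $s$ elements, then the $(s-1)$-skeleton of
$\Delta$ is pure of dimension $s-1$ and shellable.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is the usual description of shellings by restriction maps \cite{BjWa2}.
Every facet is a top, and the first $j-1$ intervals form the subcomplex generated by
$F_1,\dots,F_{j-1}$. A face of $F_j$ lies in this subcomplex exactly when it does not
contain $R_j$, that is, when it lies in $F_j\setminus\{v\}$ for some $v\in R_j$.
Conversely, every shelling gives an interval decomposition whose tops are the facets.

For (b), intersect each interval with the skeleton. The result is empty if $|R_i|>s$.
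Otherwise it consists of the sets $R_i\cup\sigma$ with
$\sigma\subseteq F_i\setminus R_i$ and $|\sigma|\le s-|R_i|$. These $\sigma$ form a
skeleton of a simplex, whose facets have $s-|R_i|$ elements because $|F_i|\ge s$.
Refine by shellings of these skeleta. All the new tops have exactly $s$ elements,
and (a) applies.
\end{proof}

\subsection{Initial Ideals of Toric Ideals}\label{initial}

Let $\pi$ be the map from monomials in $z_1,\dots,z_n$ to $\Lambda$ that sends
products to sums and $z_i$ to $\alpha_i$. Its fibres are finite. Fix a term order
$\preceq$, and let $\st(\lambda)$ be the least monomial of $\pi^{-1}(\lambda)$.
The monomials outside the initial ideal of $I_\Lambda$ are exactly the monomials
$\st(\lambda)$; see \cite[Chapter 4]{St}. In particular, the initial ideal does not
depend on the field.

\subsection{Regularity and the Cohen--Macaulay Property}\label{regularity}

For a finitely generated graded module $M$ over a standard graded $k$-algebra $C$,
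let $t_i^C(M)$ be the top degree of $\Tor_i^C(M,k)$, and put
$\reg_CM=\sup_i\,(t_i^C(M)-i)$. Thus $C$ is Koszul when $\reg_Ck=0$. If
$0\to E_m\to\dots\to E_0\to M\to0$ is exact and $\reg_CE_i\le i$ for all $i$, then
$\reg_CM\le0$, by the long exact sequences of $\Tor$.

A complex $K$ is Cohen--Macaulay over $k$ if the link $\lk\,H$ of each face $H$ has
reduced homology over $k$ only in its top dimension. This property depends only on
the homeomorphism type of $K$ \cite{Mu}. If $K$ has vertex set $V$, put
$x_G=\prod_{v\in G}x_v$ for $G\subseteq V$, and
$$\fra_K=(x_{V\setminus F} : F\mbox{ a facet of }K)\subseteq k[x_v : v\in V].$$
By the theorem of Eagon and Reiner \cite{ER}, $K$ is Cohen--Macaulay over $k$ if and
only if $\fra_K$ has a linear resolution.

\section{Interval decompositions for the factorizations of a monomial}
\label{monomial-section}

In this section $J\subset k[z_1,\dots,z_n]$ is any proper monomial ideal generated in
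degrees at most $d$, where $d\ge2$. Monomials outside $J$ are called {\it standard}.
Fix a monomial $w$ of degree $\ell\ge1$ and a set $T\subseteq[\ell-1]$. Put
$T^+=T\cup\{\ell\}$ and $T_{\ge r}=\{r'\in T : r'\ge r\}$.

A {\it chain} is a set $\sigma=\{p_1,\dots,p_g\}$ of divisors of $w$, with degrees in
$T$, such that $p_1\mid p_2\mid\dots\mid p_g$. Put $p_{g+1}=w$ and
$\first(\sigma)=p_1$, so that $\first(\emptyset)=w$. The chain is {\it admissible} if
$p_{i+1}/p_i$ is standard for $1\le i\le g$. For a divisor $p$ of $w$ and a monomial
ideal $L\supseteq J$, define
\begin{align*}
X(p,L)&=\{\sigma\mbox{ admissible} : p\mid\first(\sigma)\mbox{ and }
\first(\sigma)/p\notin L\},\\
Y(p)&=\{\sigma\in X(p,J) : p\notin\sigma\}\qquad(p\ne w).
\end{align*}
Thus $Y(1)$ encodes the ordered factorizations of $w$ into standard monomials of
positive degree whose proper partial products have degrees in $T$.

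\begin{thm}\label{monomial}
The family $Y(1)$ has an interval decomposition in which every top has at least
$s_d(T)$ elements.
\end{thm}

The proof is an induction over the families $X(p,L)$, for $L$ in the following class.

\begin{defn}
A monomial ideal $L\supseteq J$ is {\it light} if it is generated by $J$ together
with monomials of degree at most $d-1$.
\end{defn}

\begin{lem}\label{light}
If $L$ is light and $u$ is a monomial, then $L:u$ is light.
\end{lem}

\begin{proof}
The ideal $L:u$ contains $J$ and is generated by the monomials $m/\gcd(m,u)$, where
$m$ runs over the minimal generators of $L$. Such a quotient has degree at most
$d-1$ unless $m$ is a generator of $J$ coprime to $u$. In that case it equals $m$.
\end{proof}

This stability under colons is the idea behind the rate bound for monomial algebras
in \cite{ERT} and the generalized Koszul filtrations of \cite{CDR}. The order in which
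the next proof lists generators is modelled on the recursive atom orderings of
\cite{BjWa1}.

\begin{lem}\label{split}
Let $p\ne w$ be a divisor of $w$ of degree $r$, and let $L$ be a proper light ideal.
Then $Y(p)$ has an ordered decomposition into parts $X(p',L')$, where $L'$ is a proper
light ideal, $p\mid p'\mid w$, and $r<\deg p'\in T^+$. Moreover, for each part:
\begin{itemize}
\item[(a)] either $\first(\sigma)/p\in L$ for all $\sigma$ in the part, or for none;
\item[(b)] every element of $T$ smaller than $\deg p'$ is at most $r+d-2$, and is at
most $r$ if $L=J$.
\end{itemize}
\end{lem}

\begin{proof}
Let $u_1,\dots,u_a$ be the minimal monomial generators of $L$ that are not in $J$,
and let $u_{a+1},\dots,u_b$ be the variables that are not in $L$. All of these have
degree between $1$ and $d-1$, so each $L_i=J+(u_1,\dots,u_i)$ is light.

For $\sigma\in Y(p)$, the monomial $m=\first(\sigma)/p$ is standard and has positive
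degree, so it is divisible by some $u_i$. Let $i=i(\sigma)$ be the least such index.
Then $m\in L$ if and only if $i\le a$. Let $r_i$ be the least element of $T^+$ with
$r_i\ge r+\deg u_i$. It exists and is at most $r+\deg m$, because $r+\deg m\in T^+$.
Write $m/u_i=z_{j_1}z_{j_2}\cdots$ with $j_1\le j_2\le\cdots$, and put
$$v(\sigma)=z_{j_1}\cdots z_{j_g},\qquad g=r_i-r-\deg u_i.$$
Partition $Y(p)$ according to the pair $(i(\sigma),v(\sigma))$. Order the parts first
by $i$, and then lexicographically by $(j_1,\dots,j_g)$.

If $\sigma'\subseteq\sigma$ both lie in $Y(p)$, then $\first(\sigma)$ divides
$\first(\sigma')$. Hence $i(\sigma')\le i(\sigma)$. If equality holds, then each of
the indices $j_1,\dots,j_g$ for $\sigma'$ is at most the corresponding index for
$\sigma$. So we have an ordered decomposition.

Consider a nonempty part, with pair $(i,v)$, and put $p'=pu_iv$. This is a divisor of
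$w$ of degree $r_i$. An admissible chain $\sigma$ lies in the part exactly when
$\first(\sigma)=p'm'$ for a monomial $m'$ such that $u_ivm'\notin L_{i-1}$ and $m'$
involves no variable of index less than $j_g$. The second condition is void if $g=0$.
Therefore the part equals $X(p',L')$, where
$$L'=(L_{i-1}:u_iv)+(z_j : j<j_g).$$
This ideal is light by Lemma \ref{light}, and it is proper because the part is
nonempty.

Assertion (a) holds because $i$ is constant on the part. By the choice of $r_i$, an
element of $T$ smaller than $r_i$ is at most $r+\deg u_i-1$. This gives (b), since
$\deg u_i\le d-1$ always, and $\deg u_i=1$ when $L=J$.
\end{proof}

\begin{lem}\label{induction}
Let $p\mid w$ have degree $r\in T^+$, and let $L$ be a proper light ideal. Then
$X(p,L)$ has an interval decomposition in which every top has at least
$s_d(T_{\ge r})$ elements.
\end{lem}

\begin{proof}
We use downward induction on $r$. If $p=w$, then $X(p,L)=\{\emptyset\}$ and
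$T_{\ge r}$ is empty. So let $r\in T$. Since $1\notin L$ and $J\subseteq L$,
\begin{equation}\label{cone}
X(p,L)=\{\sigma\cup\{p\} : \sigma\in Y(p)\}\ \cup\
\{\sigma\in Y(p) : \first(\sigma)/p\notin L\}.
\end{equation}
Decompose $Y(p)$ by Lemma \ref{split}, and refine each part $X(p',L')$ into intervals
$[R,F]$ by induction. The map $\sigma\mapsto\sigma\setminus\{p\}$ from $X(p,L)$ to
$Y(p)$ preserves inclusion. Hence the preimages of these intervals form an ordered
decomposition of $X(p,L)$. By (\ref{cone}) and Lemma \ref{split}(a), the preimage of
$[R,F]$ is
$$[R\cup\{p\},F\cup\{p\}]\qquad\mbox{or}\qquad[R,F\cup\{p\}].$$
In both cases the top has at least $1+s_d(T_{\ge\deg p'})$ elements. By
Lemma \ref{split}(b), a $(d-1)$-separated subset of $T_{\ge r}$ has at most one
element smaller than $\deg p'$. So $1+s_d(T_{\ge\deg p'})\ge s_d(T_{\ge r})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monomial}]
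Apply Lemma \ref{split} with $p=1$ and $L=J$. By (b), each part $X(p',L')$ has
$T_{\ge\deg p'}=T$. Now refine by Lemma \ref{induction}.
\end{proof}

\section{Shellability for monoid posets with Gr\"obner bases of degree $d$}
\label{shell-section}

Assume the hypothesis of Theorem \ref{main}, and let $J$ be the initial ideal of
$I_\Lambda$. As in \cite{PRS,HRW,HW}, we filter $\Delta(0,\lambda)$ by the monomials
of $\pi^{-1}(\lambda)$, taken in the term order.

Let $\sigma=\{\lambda_1<\dots<\lambda_g\}$ be a face of $\Delta(0,\lambda)$, and put
$\lambda_0=0$ and $\lambda_{g+1}=\lambda$. Define
$$p_i=\prod_{j=1}^i\st(\lambda_j-\lambda_{j-1}),\qquad
\hat\sigma=\{p_1,\dots,p_g\},\qquad w(\sigma)=p_{g+1}.$$
We call $w(\sigma)\in\pi^{-1}(\lambda)$ the {\it content} of $\sigma$.

\begin{lem}\label{content}
The classes of faces of equal content, in increasing order of content, form an ordered
decomposition of $\Delta(0,\lambda)$. For $w\in\pi^{-1}(\lambda)$, the map
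$\sigma\mapsto\hat\sigma$ is a bijection from the faces of content $w$ to the family
$Y(1)$ attached to $w$ and $T=[\deg w-1]$. It preserves inclusion in both directions,
and its inverse is induced by $\pi$.
\end{lem}

\begin{proof}
Let $\sigma'\subseteq\sigma$. Each step of $\sigma'$ is a sum of consecutive steps of
$\sigma$. By Section \ref{initial}, its standard monomial is at most the product of
theirs. Multiplying these inequalities gives $w(\sigma')\preceq w(\sigma)$. If the
contents are equal, then each of the inequalities is an equality, and so
$\hat\sigma'\subseteq\hat\sigma$.

Conversely, a member of $Y(1)$ factors $w$ into standard monomials of positive degree,
and each factor $m$ equals $\st(\pi(m))$. So $\pi$ sends it to a face of content $w$,
and the two maps are mutually inverse. The map induced by $\pi$ clearly preserves
inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
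Since $\pi$ is injective on each chain, it carries Boolean intervals of $Y(1)$ to
Boolean intervals of faces. Refine the decomposition of Lemma \ref{content} by
Theorem \ref{monomial}. This gives an interval decomposition of $\Delta(0,\lambda)$ in
which a top of content $w$ has at least
$$s_d([\deg w-1])=\left\lceil\frac{\deg w-1}{d-1}\right\rceil\ge s$$
elements. Lemma \ref{interval}(b) proves (i).

If $d=2$, then a top of content $w$ has $\deg w-1$ elements, so all its steps are
minimal generators of $\Lambda$. It is therefore a maximal chain of $(0,\lambda)$, and
Lemma \ref{interval}(a) proves (ii).

If $\Lambda$ is graded, then $\deg p_i=\deg\lambda_i$. So Lemma \ref{content}
identifies the faces of $\Delta(0,\lambda)_T$ of content $w$ with the family $Y(1)$
attached to $w$ and $T$. Theorem \ref{monomial} and Lemma \ref{interval}(b) now prove
(iii).
\end{proof}

\begin{cor}
If $\Lambda$ is graded and $c\ge d-1$, then every interval of $\Lambda^{(c)}$ is
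shellable.
\end{cor}

\begin{proof}
The order complexes of these intervals are the complexes $\Delta(0,\lambda)_T$, where
$c\mid\deg\lambda$ and $T$ consists of the multiples of $c$ in $[\deg\lambda-1]$.
\end{proof}

The same decomposition recovers all of \cite[Theorem 1.1]{HW}.

\begin{cor}\label{resolution}
The complex $\Delta(0,\lambda)$ is $(s-2)$-connected, and
$\Tor_i^{\field[\Lambda]}(\field,\field)_\lambda=0$ for $i\le s$ and every field
$\field$. This vanishing is exhibited by a free cellular resolution that comes from a
discrete Morse function.
\end{cor}

\begin{proof}
The first two claims follow from Theorem \ref{main}(i) and (\ref{ls}).

The order complex of $\Lambda\setminus\{0\}$, with each chain graded by its largest
element, supports the bar resolution of the maximal ideal of $\field[\Lambda]$. Any
acyclic matching on it that preserves this grading gives a cellular resolution
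supported on the critical cells; see \cite{BW} and \cite[Section 2.5]{HW}. The
$g$-cells with largest element $\lambda$ correspond to the $g$-element faces of
$\Delta(0,\lambda)$.

In each of our intervals $[R,F]$ with $R\ne F$, match faces by adding or removing one
fixed element of $F\setminus R$. This matching is acyclic on the interval. An edge of
the Hasse diagram that leaves the interval, directed downward, lowers either $\lambda$
or the position of the interval in the decomposition. So the whole matching is
acyclic. The critical faces are tops, and so have at least $s$ elements. They
contribute to the resolution of $\field$ in homological degrees at least $s+1$.
\end{proof}

\section{Sharpness of the bounds}\label{sharp-section}

The examples here and in Section \ref{koszul-section} are semigroups of monomials, and
we write their elements multiplicatively. We keep the notation $\Delta(0,\lambda)$ for
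their intervals. Their topology is controlled by the following lemma.

\begin{lem}\label{retract}
Let $K$ be a pure complex on $V$. Let $h\ge0$, and put
$S=k[x_v\ (v\in V),\,y_1,\dots,y_h]$ and $y=y_1\cdots y_h$. Let $\Lambda$ be an affine
semigroup of monomials in $S[t]$ such that the parts of $k[\Lambda]$ of $t$-degree $0$
and $1$ are $S$ and $yt\,\fra_KS$. For a face $H$ of $K$, put
$\lambda_H=x_{V\setminus H}\,yt$. Then $\Delta(0,\lambda_H)$ has the same dimension as
$\lk\,H$, and it retracts onto a barycentric subdivision of $\lk\,H$.
\end{lem}

\begin{proof}
In a factorization of $\lambda_H$ into two elements of $\Lambda$, one factor is
divisible by $yt$. So the other is $x_G$ for some $G\subseteq V\setminus H$. The
monomial $\lambda_H/x_G$ lies in $\Lambda$ exactly when $G\cup H\in K$. Hence the open
interval consists of the elements $x_G$ and $\lambda_H/x_G$, for nonempty
$G\in\lk\,H$. Its chains have the form
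$$x_{G_1}<\dots<x_{G_i}<\lambda_H/x_{G'_j}<\dots<\lambda_H/x_{G'_1},$$
where $G_1\subsetneq\dots\subsetneq G_i$ and $G'_1\subsetneq\dots\subsetneq G'_j$, and
where $G_i$ and $G'_j$ are disjoint with union in $\lk\,H$. This gives the dimension.

Send both $x_G$ and $\lambda_H/x_G$ to the barycentre of $G$. The images of the
elements of a chain lie in one simplex of $\lk\,H$. So this assignment extends
linearly to a map $\rho$ from $\Delta(0,\lambda_H)$ to $\lk\,H$. The elements $x_G$
induce the barycentric subdivision of $\lk\,H$, and $\rho$ restricts to the standard
homeomorphism on it.
\end{proof}

Now choose integers $c_1,\dots,c_s$ between $1$ and $d-1$, and pairwise disjoint sets
$U_1,U_1',\dots,U_s,U_s'$ with $|U_j|=|U_j'|=c_j$. Call these sets {\it blocks}. Let
$K$ be the complex whose facets are the unions of one block from each pair
$U_j,U_j'$. It is a join of $s$ complexes, each a disjoint union of two simplices.
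So it is homotopy equivalent to the sphere $S^{s-1}$.

Let $k[\Lambda]$ be the Rees algebra of $\fra_K$. It is generated by the $x_v$ and the
monomials
$$t\prod_{j\in E}x_{U_j}\prod_{j\notin E}x_{U_j'}\qquad(E\subseteq[s]),$$
for which we introduce variables $Y_E$. The semigroup $\Lambda$ is graded, with
$\deg t=1-\sum c_j$.

\begin{lem}\label{rees}
The ideal $I_\Lambda$ has a Gr\"obner basis of degree at most $d$.
\end{lem}

\begin{proof}
The ideal contains the binomials
\begin{align*}
&Y_EY_{E'}-Y_{E\cap E'}Y_{E\cup E'}&&(E,E'\mbox{ incomparable}),\\
&x_{U_j}Y_E-x_{U_j'}Y_{E\cup\{j\}}&&(j\notin E),
\end{align*}
all of degree at most $d$. Give $Y_E$ weight $s^2-|E|^2$ and $x_v$ weight $0$, and
refine this weight to a term order. The first term of each binomial is then its
leading term.

A monomial divisible by none of these leading terms has the form
$x^{\bf a}Y_{E_1}\cdots Y_{E_q}$ with $E_1\subseteq\dots\subseteq E_q$. If $N_j$ counts
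the $E_i$ containing $j$, then either $N_j=q$ or $x_{U_j}\nmid x^{\bf a}$. Let
$x^{\bf b}t^q$ be its image in $k[\Lambda]$. Then
$N_j=\min(q,\min_{v\in U_j}b_v)$. The numbers $q,N_1,\dots,N_s$ determine the $E_i$,
and then ${\bf a}$. So distinct monomials of this form have distinct images, and the
binomials are a Gr\"obner basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Apply Lemma \ref{retract} with $h=0$, and put $\lambda=\lambda_\emptyset$. This element
has degree $1+\sum c_j$. For (i), choose the $c_j$ with sum $\ell-1$, which is possible
for $s=\lceil\frac{\ell-1}{d-1}\rceil$. Then $\Delta(0,\lambda)$ retracts onto a space
homotopy equivalent to $S^{s-1}$.

For (ii), take $s=2c-1$ and $c_j=c+1$ for all $j$. Then $\deg\lambda=c(2c+1)$. The
interval below $\lambda$ in $\Lambda^{(c)}$ has order complex $\Delta(0,\lambda)_T$,
where $T=\{c,2c,\dots,2c^2\}$. This complex has dimension $s$. By (\ref{ls}) it
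suffices to show that it has nonzero reduced homology in dimension $s-1$.

Let $O$ be the boundary of the cross-polytope whose pairs of opposite vertices are
the pairs of blocks $U_j,U_j'$. Let $\kappa:K\to O$ be the simplicial map that sends
each vertex to its block. For a nonempty face $\tau$ of $O$, let $G_\tau\in K$ be the
union of its blocks. Let $\Gamma_\tau\subseteq\Delta(0,\lambda)_T$ be the subcomplex
induced on the $x_G$ with $G\subseteq G_\tau$ and $|G|\in T$. This is a rank selection
of a Boolean lattice that retains at least the ranks $c,2c,\dots,|\tau|c$. So it is
$(|\tau|-2)$-connected.

The $\Gamma_\tau$ increase with $\tau$. Extending one skeleton at a time, we obtain a
continuous map $f:O\to\Delta(0,\lambda)_T$ with $f(\tau)\subseteq\Gamma_\tau$ for all
$\tau$. The composite $\kappa\rho f$ maps each simplex of $O$ into itself, and so is
homotopic to the identity. Hence $f$ is injective on
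$\tilde H_{s-1}(O;\field)=\field$.
\end{proof}

\section{Koszul semigroup rings with prescribed topology}\label{koszul-section}

We now prove Theorem \ref{universal}. The ring $k[\Lambda]$ will be a truncation of a
modified Rees algebra of $\fra_K$. Its part of $t$-degree $1$ keeps all of $\fra_K$.
The higher parts are truncated so far that they create no nonlinear syzygies.
Enlarging the part of $t$-degree $2$ in this way is reminiscent of the Rees-like
algebras of McCullough and Peeva \cite{MP}. Our method for proving Koszulness, which
applies an exact functor to a bigraded resolution, is adapted from the work of Conca,
Herzog, Trung and Valla \cite{CHTV} on diagonal subalgebras.

\subsection{The construction}\label{construction}

After barycentric subdivision, we may assume that $K$ is the order complex of a poset
$V$ whose maximal chains all have the same size. Write $\fra=\fra_K$, and let $\delta$
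be the common degree of its generators.

\begin{lem}\label{dilworth}
Let ${\bf a}\in\natnum^V$ and $q\ge0$. Then $x^{\bf a}\in\fra^q$ if and only if
\begin{equation}\label{antichain}
\sum_{v\in U}(q-a_v)\le q\quad\mbox{for every antichain }U\subseteq V.
\end{equation}
\end{lem}

\begin{proof}
We have $x^{\bf a}\in\fra^q$ exactly when there are $q$ maximal chains of $V$, with
repetition allowed, such that each $v$ lies in at least $q-a_v$ of them. Replace each
$v$ by $\max(q-a_v,0)$ pairwise incomparable copies. The condition says that the
resulting poset can be covered by $q$ chains. By Dilworth's theorem \cite{Di}, this
holds exactly when all its antichains have at most $q$ elements. That is
(\ref{antichain}), since subsets of antichains are antichains.
\end{proof}

Present the Rees algebra of $\fra$ as a quotient of $k[x_v,Y_F]$, with one variable
$Y_F$ for each facet $F$. The kernel is a toric ideal, so its initial ideal for a fixed
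term order does not depend on $k$. Choose an integer $D\ge1$ that is at least the
degree of the least common multiple of the minimal generators of this initial ideal.
Put
$$h=D+2,\qquad N=2D.$$
For $({\bf a},{\bf b},q)\in\natnum^V\times\natnum^h\times\natnum$, put
$$\deg({\bf a},{\bf b},q)=\sum_va_v+\sum_ib_i-q(\delta+h-1).$$

\begin{defn}
Let $\Lambda$ be the set of $({\bf a},{\bf b},q)$ that satisfy (\ref{antichain}) and
$$2b_i\ge q\quad(1\le i\le h),\qquad N\deg({\bf a},{\bf b},q)\ge q.$$
\end{defn}

This is the set of lattice points of a pointed rational cone, so it is a normal affine
semigroup. The linear functional $\deg$ is positive on its nonzero elements. We will
see that $\Lambda$ is generated in degree $1$, so the notation agrees with that of the
introduction.

Identify $({\bf a},{\bf b},q)$ with the monomial
$x^{\bf a}y_1^{b_1}\cdots y_h^{b_h}t^q$, and define $S$ and $y$ as in
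Lemma \ref{retract}. Let $\mathcal R=\bigoplus_{q\ge0}\fra^qS$. Bigrade it by letting
$\mathcal R_{f,q}$ be the space of forms of degree $q\delta+f$ in $\fra^qS$.

For $m\in\mathcal R_{f,q}$, the element $m\,y^{\lceil q/2\rceil}t^q$ has degree
$f+q-h\lfloor q/2\rfloor$. So Lemma \ref{dilworth} gives
\begin{equation}\label{layers}
k[\Lambda]=\bigoplus_{q\ge0}\ \bigoplus_{f\ge\phi(q)}
\mathcal R_{f,q}\,y^{\lceil q/2\rceil}t^q,\qquad
\phi(q)=\lceil q/N\rceil-q+h\lfloor q/2\rfloor.
\end{equation}
The summand indexed by $(f,q)$ lies in degree $f-\phi(q)+\lceil q/N\rceil$.
Put $c=\phi(N)$. Using $q-1\le2\lfloor q/2\rfloor$ and the fact that $N$ is even, we get
\begin{equation}\label{phi}
\phi(0)=\phi(1)=0,\qquad\phi(q)\ge D\ \ (2\le q\le N),\qquad\phi(q+N)=\phi(q)+c.
\end{equation}
In particular $c\ge D$, and $\Lambda$ satisfies the hypothesis of Lemma \ref{retract}.

\subsection{Truncations of bigraded modules}\label{truncation}

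In this subsection $c$ and $N$ may be any positive integers, and $B$ is any polynomial
ring whose variables have bidegree $(1,0)$ or $(0,1)$. For a bigraded $B$-module $W$
and integers $\alpha,j$, define
$$W\langle\alpha,j\rangle=\bigoplus_{p,i\ge0}W_{\alpha+pc+i,\ j+pN},$$
with the summand $(p,i)$ placed in degree $p+i$. Then $C=B\langle0,0\rangle$ is a
standard graded algebra, generated by $B_{1,0}$ and $B_{c,N}$. The assignment
$W\mapsto W\langle\alpha,j\rangle$ is an exact functor to graded $C$-modules, and
$$W(-a,-b)\langle\alpha,j\rangle=W\langle\alpha-a,j-b\rangle.$$
The summands with $p\ge1$ form a submodule
\begin{equation}\label{sub}
W\langle\alpha+c,j+N\rangle(-1)\subseteq W\langle\alpha,j\rangle.
\end{equation}
This inclusion is an equality if $j<0$ and $W$ is a quotient of $B$.

\begin{lem}\label{ckoszul}
The algebra $C$ is Koszul. For all integers $\alpha$ and all $j\ge0$, we have
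$\reg_CB\langle\alpha,j\rangle\le\max(0,-\alpha)$.
\end{lem}

\begin{proof}
For a set $Z$ of variables of $B$, put $B_Z=B/(Z)$ and $C_Z=B_Z\langle0,0\rangle$. Each
$C_Z$ is a quotient of $C$. Let $\mathcal C_g$ be the class of modules that have a
finite filtration whose factors are of the form $C_Z(-g')$ with $g'\le g$. We claim that
\begin{equation}\label{claim}
B_Z\langle\alpha,j\rangle\in\mathcal C_{\max(0,-\alpha)}\qquad
\mbox{for all }Z,\ \alpha\mbox{ and }j\ge0.
\end{equation}

First let $\alpha\ge0$. Let $W\subseteq B_Z$ be the ideal generated by the monomials of
bidegree $(\alpha,j)$, so that $W\langle\alpha,j\rangle=B_Z\langle\alpha,j\rangle$.
List these monomials in decreasing lexicographic order. Suppose $m'$ precedes $m$, and
let $z$ be the first variable in which their exponents differ. Then $z$ divides
$m'/\gcd(m,m')$. Some later variable $z'$ of the same bidegree as $z$ divides $m$, and
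$zm/z'$ precedes $m$. So the successive colon ideals are generated by variables. Thus
$W$ has a filtration with factors $B_{Z'}(-\alpha,-j)$, and applying the functor gives
factors $C_{Z'}$.

For $\alpha<0$ we use induction on $-\alpha$. The submodule (\ref{sub}) of
$B_Z\langle\alpha,j\rangle$ lies in
$\mathcal C_{1+\max(0,-\alpha-c)}\subseteq\mathcal C_{-\alpha}$. The quotient is
$\bigoplus_{i\ge0}(B_Z)_{\alpha+i,j}$. This is a direct sum of copies of
$C_{Z'}(\alpha)$, where $Z'$ consists of $Z$ and all variables of bidegree $(0,1)$.
This proves (\ref{claim}).

The kernel of $C\to C_Z$ is $(Z)\langle0,0\rangle$. The ideal $(Z)$ has a filtration
with factors $B_{Z'}(-1,0)$ and $B_{Z'}(0,-1)$. So the kernel has a filtration with
factors
$$B_{Z'}\langle-1,0\rangle\qquad\mbox{and}\qquad
B_{Z'}\langle0,-1\rangle=B_{Z'}\langle c,N-1\rangle(-1).$$
Both lie in $\mathcal C_1$ by (\ref{claim}). Hence
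$t_i^C(C_Z)\le1+\max_{Z'}t_{i-1}^C(C_{Z'})$ for $i\ge1$, and induction on $i$ gives
$\reg_CC_Z=0$ for every $Z$. When $Z$ contains all the variables, $C_Z=k$, so $C$ is
Koszul. The regularity bound now follows from (\ref{claim}).
\end{proof}

We also need the following form of a standard change-of-rings argument.

\begin{lem}\label{transfer}
Let $C\to A$ be a homomorphism of standard graded $k$-algebras with $A$ finitely
generated as a $C$-module. If $C$ is Koszul and $\reg_CA\le1$, then $A$ is Koszul.
\end{lem}

\begin{proof}
The $A$-module $H_q=\Tor_q^C(A,k)$ is finite-dimensional and lies in degrees at most
$q+1$. There is a spectral sequence
$$E^2_{p,q}=\Tor_p^A(H_q,k)\Longrightarrow\Tor^C_{p+q}(k,k).$$
Let $i\ge1$, and assume that $t_p^A(k)\le p$ for all $p<i$. Then $E^2_{p,q}$ lies in
degrees at most $p+q+1$ for $p<i$. The space $E^2_{i,0}$ has a filtration whose factors
are $E^\infty_{i,0}$ and subquotients of the $E^2_{i-r,r-1}$ with $r\ge2$. All of these
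lie in degrees at most $i$, so $t_i^A(H_0)\le i$. The kernel of $H_0\to k$ is a direct
sum of copies of $k(-1)$. Therefore
$t_i^A(k)\le\max(t_i^A(H_0),\,1+t_{i-1}^A(k))\le i$.
\end{proof}

\subsection{The Koszul property}

\begin{proof}[Proof of Theorem \ref{universal}]
Return to the notation of Section \ref{construction}. Let $B=S[Y_F]$, where the
variables of $S$ have bidegree $(1,0)$ and the $Y_F$ have bidegree $(0,1)$. Map $B$ onto
$\mathcal R$ by $Y_F\mapsto x_{V\setminus F}\in\mathcal R_{0,1}$. Since $N$ is even,
(\ref{layers}) gives a homomorphism of graded algebras $C\to k[\Lambda]$, which maps
$B_{f,pN}$ onto $\mathcal R_{f,pN}\,y^{pN/2}t^{pN}$. Group the summands of
(\ref{layers}) by the residue $j$ of $q$ modulo $N$. By (\ref{phi}) we obtain an
isomorphism of graded $C$-modules
\begin{equation}\label{sum}
k[\Lambda]\cong M_0\oplus\bigoplus_{j=1}^{N-1}M_j(-1),\qquad
M_j=\mathcal R\langle\phi(j),j\rangle.
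\end{equation}
Each $M_j$ is a quotient of $B\langle\phi(j),j\rangle$, which is generated in degree $0$
by Lemma \ref{ckoszul}. So $k[\Lambda]$ is generated in degree $1$ as an algebra, and
$\Lambda$ is graded.

Part (ii) is Lemma \ref{retract} with $H=\emptyset$. If $k[\Lambda]$ is Koszul, then by
(\ref{ls}) each $\Delta(0,\lambda_H)$ has reduced homology only in its top dimension.
By Lemma \ref{retract} the same holds for each $\lk\,H$. So $K$ is Cohen--Macaulay over
$k$.

Conversely, let $K$ be Cohen--Macaulay over $k$, so that $\fra$ has a linear
resolution. Let $\mathcal F_\bullet$ be the minimal bigraded free resolution of
$\mathcal R$ over $B$. It is finite, and $\mathcal F_0=B$. For $i\ge1$, every summand
$B(-a,-b)$ of $\mathcal F_i$ satisfies
\begin{equation}\label{shifts}
a\le D,\qquad1\le b\le D,\qquad\mbox{and }a=i\mbox{ if }b=1.
\end{equation}
The upper bounds hold for the initial ideal used to define $D$, by the Taylor
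resolution. They pass to $\mathcal R$ by upper semicontinuity of graded Betti numbers,
and adjoining the $y_i$ does not change the shifts. Next, the kernel of
$B\to\mathcal R$ is zero in bidegrees $(f,0)$ and $(0,1)$. This gives $b\ge1$. It also
shows that the strand of $\mathcal F_\bullet$ of second degree $1$ is the minimal free
resolution of $\fra S$ over $S$, with generators in degree $0$. Linearity of that
resolution gives the last assertion of (\ref{shifts}).

Fix $j$ with $0\le j<N$, and apply $\langle\phi(j),j\rangle$ to $\mathcal F_\bullet$.
We get a finite exact complex resolving $M_j$. We claim that its $i$-th term has
regularity at most $i$. For $i=0$ this is Lemma \ref{ckoszul}. For $i\ge1$, a summand
$B(-a,-b)$ contributes $B\langle\phi(j)-a,j-b\rangle$, and there are three cases.
\begin{enumerate}
\item If $b>j$, this module equals $B\langle\phi(j)-a+c,\ j-b+N\rangle(-1)$. Both
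indices are nonnegative, because $c,N\ge D$. So its regularity is at most $1\le i$.
\item If $b\le j$ and $j\ge2$, then $\phi(j)\ge D\ge a$. So its regularity is at most
$0$.
\item If $b=j=1$, then it equals $B\langle-i,0\rangle$, whose regularity is at most $i$.
\end{enumerate}
By Section \ref{regularity}, $\reg_CM_j\le0$. Now (\ref{sum}) gives
$\reg_Ck[\Lambda]\le1$, and $k[\Lambda]$ is Koszul by Lemmas \ref{ckoszul} and
\ref{transfer}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{char}]
For (i), let $m$ be the product of the primes in $\Pi$. Let $K$ be a PL triangulation
of a lens space $S^{2d+1}/\mathbb Z_m$. Links of nonempty faces are spheres, and the
reduced integral homology groups below the top dimension are $0$ or $\mathbb Z_m$, with
$H_1=\mathbb Z_m$. So $K$ is Cohen--Macaulay over $k$ exactly when
${\rm char}\,k\notin\Pi$. The element $\lambda$ of Theorem \ref{universal}(ii) has
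degree $2d+3$. If ${\rm char}\,k\in\Pi$, then $\tilde H_1(\Delta(0,\lambda);k)\ne0$,
although $1<-1+\frac{2d+2}{d-1}$.

For (ii), let $K$ triangulate the Poincar\'e homology $3$-sphere. It is Cohen--Macaulay
over every field. Its fundamental group is nontrivial and is a retract of the
fundamental group of $\Delta(0,\lambda)$.
\end{proof}

If normality is not required, there is a much smaller example.

\begin{examp}
Let $K$ be the $6$-vertex triangulation of the real projective plane. Then
$\fra=\fra_K$ is generated by $10$ cubics in $S=k[x_1,\dots,x_6]$. Let
$\Lambda\subseteq\natnum^7$ be generated by the following $268$ monomials: the $x_i$,
the $ut$ for $u$ a generator of $\fra$, and the $mt^2$ for $m$ a monomial of degree $5$.
It is graded, with $\deg t=-2$.

Use Section \ref{truncation} with $B=S[Y]$, $c=5$, $N=1$ and $Y\mapsto t^2$. Since
$\fra^2\subseteq(x_1,\dots,x_6)^5$, we have
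$$k[\Lambda]\cong C\oplus(\fra B)\langle3,0\rangle(-1).$$
If ${\rm char}\,k\ne2$, then $\fra$ has a linear resolution. So
$(\fra B)\langle3,0\rangle$ is resolved by a complex whose $i$-th term is a sum of
copies of $B\langle-i,0\rangle$. Lemmas \ref{ckoszul} and \ref{transfer} show that
$k[\Lambda]$ is Koszul. If ${\rm char}\,k=2$, then Lemma \ref{retract} and (\ref{ls})
show that $\Tor_3^{k[\Lambda]}(k,k)$ is nonzero in degree $4$. So $k[\Lambda]$ is not
Koszul.
\end{examp}

\section{Some remarks and open questions}\label{questions}

\begin{rk}
In \cite[Section 2.2]{HW} it is left open whether every interval of an affine semigroup
has a discrete Morse function whose Morse numbers equal its Betti numbers. The interval
in the proof of Corollary \ref{char}(i) has none. Its first rational homology group
vanishes, but its first homology group over $\mathbb F_p$ does not for $p\in\Pi$. So
every discrete Morse function on it has a critical $1$-cell.
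\end{rk}

\begin{rk}
Theorem \ref{sharp} shows that Theorem \ref{main}(i) and the Veronese threshold are
optimal. The number $s_d(T)$ is not optimal for every individual $T$. For instance, let
$d\ge3$ and $T=\{r,r+1\}$ with $1\le r\le\deg\lambda-d$, so that $s_d(T)=1$. Each
monomial of $\pi^{-1}(\lambda)$ gives a connected subgraph of $\Delta(0,\lambda)_T$,
coming from its divisors, and these subgraphs cover the complex. Any two monomials of
the fibre are joined by a sequence of Gr\"obner basis moves, and each move leaves a
divisor of degree $r$ unchanged. So $\Delta(0,\lambda)_T$ is a connected graph, and
hence is shellable.
\end{rk}

\begin{qn}
Given $d$, $\deg\lambda$ and $T$, what is the largest number that can replace $s_d(T)$
in Theorem \ref{main}(iii)?
\end{qn}

For graded $\Lambda$, each of the following properties implies the next: a quadratic
Gr\"obner basis, shellable intervals, homotopically Cohen--Macaulay intervals,
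Koszulness over all fields, and Koszulness over $\mathbb Q$. The first implication is
Theorem \ref{main}(ii). By Corollary \ref{char}, the last two cannot be reversed.

\begin{qn}
Is there a graded affine semigroup whose intervals are all homotopically
Cohen--Macaulay, but not all shellable?
\end{qn}

\end{document}
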